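\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ai}{\ensuremath{A_\infty}}
\newcommand{\gf}{\mathbb{C}}
\newcommand{\ct}{\widehat{T}}
\newcommand{\tg}{\tilde{\mathfrak{g}}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\gc}{\mathcal{G}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\begin{abstract}
Kontsevich attached a cycle in the ribbon graph complex to every minimal symplectic $\ai$-algebra. Hamilton and Lazarev identified this cycle with a characteristic class in stable Lie algebra homology and showed that both are homotopy invariants. We give a short, self-contained proof of their theorem. Rescaling the variables turns an isomorphism into a polynomial path. The computation which shows that the partition function is a cycle, carried out over the forms on an interval, then gives an explicit primitive for the difference of the two cycles.
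\end{abstract}
\title{Homotopy invariance of characteristic classes of $\ai$-algebras by rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$\ai$-algebra, graph homology, noncommutative symplectic geometry, Feynman calculus.}
\maketitle
\tableofcontents

\section{Introduction}

A finite dimensional $\ai$-algebra with an invariant inner product, or \emph{symplectic} $\ai$-algebra, assigns a number to each ribbon graph: its structure tensors are placed at the vertices and contracted along the edges. Kontsevich \cite{K2} observed that these numbers, suitably weighted, are the coefficients of a cycle in the graph complex. This cycle is called the \emph{partition function}, and it defines cohomology classes on the moduli spaces of curves. The cycle property was verified directly by Penkava and Schwarz \cite{PS}, Penkava \cite{Pen} and Igusa \cite{Igu}.

Hamilton and Lazarev \cite{HL} proved that the homology class of the partition function is a homotopy invariant, which for minimal algebras means that it is invariant under nonlinear symplectic isomorphisms. They introduced a \emph{characteristic class} in the stable homology of a Lie algebra of noncommutative Hamiltonians, proved its invariance, and showed that it corresponds to the partition function. These are Theorems 6.8 and 6.11 and Corollary 6.12 of \cite{HL}. All three are contained in Theorem \ref{thm_main} below.

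The argument in \cite{HL} has three parts. The Chevalley--Eilenberg complex is compared with the graph complex, by matching the terms of two multiple sums. Next, an isomorphism is factored into a linear map and the exponential of a symplectic vector field, and the exponential is shown to act trivially on homology. Finally, the linear factor is handled by a lemma from the invariant theory of $\osp$, taken from \cite{Ham1}. The later treatments known to us also work with exponentials. Hamilton \cite[Theorem 3.3]{Ham2} gives the second step for any pronilpotent differential graded Lie algebra, and Chuang and Lazarev \cite[\S4]{CL} convert a gauge transformation $e^\xi$ into a homotopy along the path $e^{t\xi}$.

Our proof rests on two observations. First, an isomorphism $\phi=\phi^{(1)}+\phi^{(2)}+\cdots$ is joined to its linear part by the path
\[ \phi_t=\phi^{(1)}+t\phi^{(2)}+t^2\phi^{(3)}+\cdots, \]
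and this path is symplectic because a constant symplectic form is quadratic. Hence no factorisation or logarithm is needed. Second, the path and its velocity combine into one solution of the master equation over $\gf[t,dt]$. The proof of the cycle property applies to this solution, and integration over $[0,1]$ gives invariance. The statement about graphs is thus obtained without Lie algebra homology, stabilisation or modular operads. The statement about Lie algebra homology follows from the same solution in a few lines, with no comparison of complexes and no invariant theory. In particular we neither use nor reprove Kontsevich's isomorphism between the two complexes.

What we contribute is this route to the theorem; its ingredients are familiar. The rescaling is the Alexander trick, in the form which retracts germs of diffeomorphisms onto their linear parts. Solutions of the master equation over an interval are the homotopies of Schlessinger and Stasheff \cite{SS} and of \cite{CL}, and the pseudo-isotopies of Fukaya \cite{Fuk}. Proposition \ref{prop_vertex} is the vertex-by-vertex computation of \cite{PS,Igu} with a differential on the coefficients. It is an elementary instance of the relation between master equations and Feynman transforms \cite{GK,Bar}; see also \cite[\S3.1]{LS}. Identity \eqref{eqn_exp} appears in \cite[Theorem 3.3]{Ham2}. Definitions and signs follow \cite{HL}, but no result of that paper is used.

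Section \ref{sec_geom} sets up the noncommutative symplectic geometry, and section \ref{sec_graph} contains the computation with graphs. The rescaling is carried out in section \ref{sec_ainf}. The theorem is stated and proved in section \ref{sec_classes}.

\subsection{Notation and conventions}

Vector spaces are $\mathbb{Z}/2$-graded and defined over $\gf$; the parity of $v$ is $|v|$, and $\Pi$ reverses parity. Permutations of tensor factors obey the Koszul rule, and $\pm$ always denotes the sign prescribed by that rule. The space $V$ is finite dimensional. Its elements are \emph{letters}, their products are \emph{words}, and the \emph{length} of a word is its number of letters. Infinite sums of words of increasing length are allowed. The class of a word $a$ modulo rotation is the \emph{cyclic word} $[a]$. For a word of length $k\geq1$ we write $Na$ or $N[a]$ for the sum of its $k$ rotations.

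Let $R:=\gf[t,dt]$ be the algebra of polynomial forms on the interval, with $t$ even, $dt$ odd and differential $D$. A series with coefficients in $R$ is polynomial in $t$ in each length. Even multilinear maps are extended to such series by the Koszul rule. Identities between them then remain valid, and $D$ obeys the Leibniz rule with respect to each of them.

\section{Noncommutative symplectic geometry} \label{sec_geom}

This section collects the facts about forms and Hamiltonians that we need. They go back to Kontsevich \cite{K1} and Ginzburg \cite{Gin}; we include the proofs, which are short.

\subsection{Forms}

Let $\ct(V):=\prod_{k\geq0}V^{\otimes k}$. A \emph{vector field} is a continuous derivation of $\ct(V)$. Isomorphisms of such algebras are understood to be even and continuous.

Adjoin letters $dv$ of parity $|v|+1$, depending linearly on $v\in V$. A \emph{$p$-form} is a series of cyclic words, each having exactly $p$ letters of the new kind. Forms carry operators induced by the following derivations: the odd differential $d$, the contraction $i_\xi$ given by $i_\xi(v)=0$ and $i_\xi(dv)=\xi(v)$, and the Lie derivative $L_\xi:=[i_\xi,d]$. Isomorphisms act on forms and commute with $d$. Evaluation on generators gives
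\begin{equation} \label{eqn_cartan}
[L_\xi,i_\eta]=i_{[\xi,\eta]}, \qquad \phi\, i_\xi\,\phi^{-1}=i_{\phi\xi\phi^{-1}}.
\end{equation}
For the Euler field $E(v)=v$, the operator $L_E$ multiplies each word by its length. So for a form $\alpha$ of length $k$ we have
\begin{equation} \label{eqn_euler}
k\alpha=d\,i_E\alpha+i_E\,d\alpha.
\end{equation}
Hence closed forms of positive degree are exact, and a $0$-form without constant term is determined by its differential.

\begin{defi}
A \emph{symplectic form} is an even closed $2$-form $\omega$ such that $\xi\mapsto i_\xi\omega$ is a bijection from vector fields to $1$-forms. It is \emph{constant} if it has length two (`order zero' in \cite{HL}). A vector field $\xi$ is \emph{symplectic} if $L_\xi\omega=0$.
\end{defi}

A constant symplectic form amounts to a nondegenerate even skew-symmetric form on $V^*$. In a suitable basis of $V\cong\gf^{2r|s}$, with $p_i,q_i$ even and $x_j$ odd, it is
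\begin{equation} \label{eqn_standard}
\omega=\sum_{i=1}^r dp_i\,dq_i+\frac12\sum_{j=1}^s dx_j\,dx_j.
\end{equation}
The inverse form on $V$ is the \emph{inner product}. Its nonzero values on this basis are $\langle p_i,q_i\rangle=-\langle q_i,p_i\rangle=\langle x_j,x_j\rangle=1$. An even linear automorphism preserves $\omega$ exactly when it is an isometry.

\subsection{Hamiltonians}

Let $\omega$ be constant and let $u$ be a $0$-form without constant term. Write $Nu=\sum fy$, where each $f$ is a word and each $y$ is a letter. Define a vector field and a bracket by
\[ X_u(v):=\sum f\,\langle y,v\rangle \quad (v\in V), \qquad \{u,u'\}:=X_u(u'). \]
We also use the bilinear operation which contracts the last letters of two words:
\[ (a_1\cdots a_k)\circ(b_1\cdots b_l):=\pm\langle a_k,b_l\rangle\,a_1\cdots a_{k-1}b_1\cdots b_{l-1}. \]

\begin{lemma} \label{lem_ham}
For a constant symplectic form $\omega$:
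\begin{enumerate}
\item $i_{X_u}\omega=-(-1)^{|u|}du$, and every symplectic vector field is $X_u$ for a unique $u$;
\item $\{u,u'\}=[Nu\circ Nu']$; in particular the bracket is graded skew-symmetric.
\end{enumerate}
\end{lemma}

\begin{proof}
The vector field $\xi(v)=f\langle y,v\rangle$ satisfies
\begin{equation} \label{eqn_contract}
i_\xi\omega=-(-1)^{|y|}[f\,dy].
\end{equation}
For $f=1$ this is read off from \eqref{eqn_standard}, and the general case follows by rotating $f$ to the front. On the other hand, applying the Leibniz rule to $u$ and rotating the differentiated letter to the end gives $du=\sum(-1)^{|f|}[f\,dy]$. This proves the formula in (1). If $\xi$ is symplectic then $i_\xi\omega$ is closed, hence the differential of a unique $0$-form without constant term. The rest of (1) follows from nondegeneracy.

For (2), the derivation $X_u$ acts on each letter of $u'$ in turn. Rotating that letter to the end gives $\sum\pm[f'X_u(y')]$, where $Nu'=\sum f'y'$. Rotating $f'$ to the end of each term turns this into $[Nu\circ Nu']$.
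\end{proof}

This is Kontsevich's Lie bracket of noncommutative Hamiltonians. We denote by $\tg=\tg_{2r|s}$ the Lie algebra of $0$-forms all of whose terms have length at least three.

\begin{defi}
An odd element $H$ of $\tg$ with coefficients in $R$ is \emph{flat} if it satisfies the master equation $DH+\frac12\{H,H\}=0$.
\end{defi}

The following lemma, the Darboux theorem, is needed only for algebras whose form is not constant.

\begin{lemma} \label{lem_darboux}
Every symplectic form is carried to a constant one by an automorphism of $\ct(V)$.
\end{lemma}

\begin{proof}
Decompose $\omega=\omega_2+\omega_3+\cdots$ by length. The part of $i_\xi\omega$ of length one is $i_{\xi_0}\omega_2$, where $\xi_0$ is the constant part of $\xi$. Hence $\omega_2$ is a nondegenerate bilinear form, and by \eqref{eqn_contract} every $1$-form can be written as $i_\xi\omega_2$.

Let $\omega_k$ be the first nonzero term with $k\geq3$. Choose an even $\xi$ with $\xi(V)\subset V^{\otimes(k-1)}$ and $i_\xi\omega_2=\frac1k i_E\omega_k$. Then $L_\xi\omega_2=\omega_k$ by \eqref{eqn_euler}. So the substitution $v\mapsto v-\xi(v)$ removes $\omega_k$ and otherwise changes only longer terms. Repeat this step. The composite of the substitutions converges, since $k$ increases.
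\end{proof}

\section{Graph homology and Feynman calculus} \label{sec_graph}

After recalling the graph complex, we prove the one identity for Feynman amplitudes from which both the cycle property and invariance will follow.

\subsection{The graph complex}

A \emph{ribbon graph} is a finite set of half-edges with a partition into pairs, the edges, and a partition into cyclically ordered sets of size at least three, the vertices. An \emph{orientation} is given by ordering the vertices and directing the edges; it is reversed by transposing two vertices or by reversing one edge. The space $\gc$ is spanned by the isomorphism classes of oriented ribbon graphs, subject to the relation that reversing the orientation changes the sign. We complete $\gc$ with respect to the number of edges. We write $\Aut(\Gamma)$ for the group of all ribbon graph automorphisms. If one of them reverses the orientation then $\Gamma=0$ in $\gc$, and otherwise this group agrees with the one used in \cite{HL}.

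Suppose that the first two vertices of $\Gamma$ are $(P,\alpha)$ and $(Q,\beta)$, where $P,Q$ are sequences of half-edges and $e=(\alpha,\beta)$ is a directed edge. Then $\Gamma/e$ is obtained by deleting $e$ and replacing these two vertices with a single first vertex $(P,Q)$. The differential is $\partial\Gamma:=\sum_e\Gamma/e$, summed over the edges which are not loops.

Conversely, an \emph{ideal edge} $i$ is a division of a vertex into an unordered pair of arcs $P,Q$, each having at least two half-edges. We write $\Gamma\backslash i$ for the oriented graph obtained by undoing the contraction just described. It does not depend on the order of $P$ and $Q$, since exchanging them transposes two vertices and reverses one edge.

Let $w$ be a function on isomorphism classes of oriented ribbon graphs which changes sign with the orientation. Then $w(\Gamma)\Gamma$ does not depend on the orientation, and sums over $\Gamma$ below run over isomorphism classes of unoriented ribbon graphs.

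\begin{lemma} \label{lem_count}
For any such $w$, with values in $\gf$ or $R$,
\[ \partial\sum_\Gamma\frac{w(\Gamma)}{|\Aut(\Gamma)|}\,\Gamma=\sum_\Gamma\frac{\sum_i w(\Gamma\backslash i)}{|\Aut(\Gamma)|}\,\Gamma. \]
\end{lemma}

\begin{proof}
By the orbit-stabiliser theorem, the left side is the sum of $w(\Gamma)(\Gamma/e)/|\Aut(\Gamma,e)|$ over isomorphism classes of pairs $(\Gamma,e)$ with $e$ not a loop. Likewise the right side is the sum of $w(\Gamma'\backslash i)\Gamma'/|\Aut(\Gamma',i)|$ over isomorphism classes of pairs $(\Gamma',i)$. Contraction and expansion are mutually inverse on these pairs and identify their automorphism groups.
\end{proof}

\subsection{Feynman amplitudes}

Let $V$ carry a constant symplectic form. Given an oriented ribbon graph $\Gamma$, choose a vertex ordering and edge directions representing its orientation, and a first half-edge at each vertex. If the valencies are $k_1,\ldots,k_n$, we obtain an even map
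\[ F_\Gamma:V^{\otimes k_1}\otimes\cdots\otimes V^{\otimes k_n}\to\gf \]
as follows. Assign the letters to the half-edges in order, permute them so that the two letters of each edge become adjacent in the order of its direction, and apply $\langle-,-\rangle$ to every edge. We extend $F_\Gamma$ by zero to words of other lengths.

For an odd element $H$ of $\tg$ with coefficients in $R$, put
\[ w_H(\Gamma):=F_\Gamma(NH,\ldots,NH)\in R. \]
As $NH$ is invariant under rotation, the choice of first half-edges is irrelevant. Transposing two vertices changes the sign because $NH$ is odd, and reversing an edge does so because the inner product is skew-symmetric. Thus $w_H$ is a function of the kind considered in Lemma \ref{lem_count}.

\begin{prop} \label{prop_vertex}
If $H$ is flat, then $Dw_H(\Gamma)+\sum_i w_H(\Gamma\backslash i)=0$ for every $\Gamma$.
\end{prop}

\begin{proof}
Put $a:=NH$, with components $a_k$ of length $k\geq3$. Consider an ideal edge $i$ at the first vertex, with its arcs taken in the order $(P,Q)$. Contracting the new edge before the others gives
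\[ w_H(\Gamma\backslash i)=F_\Gamma\bigl(\rho(a_{|P|+1}\circ a_{|Q|+1}),a,\ldots,a\bigr), \]
where $\rho$ is the rotation that moves the first letter to the position at which $P$ starts. An ordered pair $(P,Q)$ is specified by this position and by the size of $P$. Summing over positions produces $N$, and summing over sizes produces all the terms of $a\circ a$ of the relevant length. Each ideal edge is counted twice. So by Lemma \ref{lem_ham}(2) and flatness, the ideal edges at the first vertex contribute
\[ \tfrac12F_\Gamma\bigl(N(a\circ a),a,\ldots,a\bigr)=\tfrac12F_\Gamma\bigl(N\{H,H\},a,\ldots,a\bigr)=-F_\Gamma(Da,a,\ldots,a). \]
Bringing the $j$th vertex to the front changes the orientation by $(-1)^{j-1}$, whereas moving the even tensor $Da$ costs no sign. The $j$th vertex therefore contributes $-(-1)^{j-1}F_\Gamma(a,\ldots,Da,\ldots,a)$, with $Da$ in the $j$th place. By the Leibniz rule these terms add up to $-Dw_H(\Gamma)$.
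\end{proof}

\section{$\ai$-algebras} \label{sec_ainf}

Here we recall symplectic $\ai$-algebras and show that an isomorphism between two of them gives a flat element.

\begin{defi}
A \emph{minimal symplectic $\ai$-algebra} $A$ on a finite dimensional space $U$ consists of a symplectic form $\omega$ on $V:=\Pi U^*$ and an odd symplectic vector field $m$, such that $m^2=0$ and $m(V)$ has no terms of length less than two. An \emph{isomorphism} between $A$ and $A'$ is an isomorphism $\phi:\ct(V)\to\ct(V')$ with $\phi(\omega)=\omega'$ and $\phi m\phi^{-1}=m'$.
\end{defi}

Suppose that $\omega$ is constant. By Lemma \ref{lem_ham} we have $m=X_h$ for a unique odd $h\in\tg$, the \emph{Hamiltonian} of $A$, and $dh=i_m\omega$. The equation $m=X_h$ says that the components of $Nh$ are the usual structure tensors, obtained from the operations of $A$ by pairing the output with one more argument.

By \eqref{eqn_cartan} we have $d\{h,h\}=dL_mh=-L_mi_m\omega=-i_{[m,m]}\omega=0$, and so $\{h,h\}=0$. If $\phi$ is an isomorphism to an algebra $A'$ with constant form and Hamiltonian $h'$, then $d\phi(h)=i_{m'}\omega'$ by \eqref{eqn_cartan}, and so $\phi(h)=h'$.

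\begin{prop} \label{prop_rescale}
Let $A$ and $A'$ have the same space $V$ and the same constant form $\omega$, and let $\phi$ be an isomorphism between them. Then its linear part $\phi^{(1)}$ is an isometry, and there is a flat element $H=h_t-dt\,g_t$ with $h_0=\phi^{(1)}(h)$ and $h_1=h'$.
\end{prop}

\begin{proof}
Write $\phi(v)=\sum_{k\geq1}\phi^{(k)}(v)$ with $\phi^{(k)}(v)\in V^{\otimes k}$, and define an algebra map $\phi_t$ by
\[ \phi_t(v):=\sum_{k\geq1}t^{k-1}\phi^{(k)}(v). \]
For $t\neq0$ we have $\phi_t=\lambda_t\phi\lambda_t^{-1}$, where $\lambda_t$ is the automorphism $v\mapsto tv$. Since $\lambda_t(\omega)=t^2\omega$, the map $\phi_t$ preserves $\omega$, and its inverse is $(\phi^{-1})_t$. In each length these statements are polynomial identities in $t$, so they also hold at $t=0$, where $\phi_0=\phi^{(1)}$.

Set $h_t:=\phi_t(h)$. This is the Hamiltonian of $\phi_tm\phi_t^{-1}$, so $\{h_t,h_t\}=0$. The velocity $\dot\phi_t\phi_t^{-1}$ is an even vector field. It is symplectic, as one sees by differentiating $\phi_t(\omega)=\omega$, and it raises length, because the linear part of $\phi_t$ does not depend on $t$. By Lemma \ref{lem_ham} it equals $X_{g_t}$ for an even $g_t\in\tg$, polynomial in $t$ in each length. Therefore $\dot h_t=X_{g_t}(h_t)=\{g_t,h_t\}$, and
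\[ DH+\tfrac12\{H,H\}=\tfrac12\{h_t,h_t\}+dt\,\bigl(\dot h_t-\{g_t,h_t\}\bigr)=0. \qedhere \]
\end{proof}

\section{Partition functions and characteristic classes} \label{sec_classes}

We now define the two invariants and prove the theorem.

\subsection{The two constructions}

The Chevalley--Eilenberg complex of $\tg$ is the exterior algebra $\Lambda\tg$, in which $u\wedge u'=-(-1)^{|u||u'|}u'\wedge u$. Its differential, which we also call $\partial$, is
\[ \partial(u_1\wedge\cdots\wedge u_n):=\sum_{i<j}\pm(-1)^{i+j-1}\{u_i,u_j\}\wedge u_1\wedge\cdots\widehat{u_i}\cdots\widehat{u_j}\cdots\wedge u_n. \]
The stable relative complex $C(\mathfrak{g},\osp)$ is the direct limit over $r$ and $s$ of the coinvariants $(\Lambda\tg_{2r|s})_{\osp_{2r|s}}$. The limit is formed in each exterior degree and total length, and the result is completed. This complex is paired with graphs by
\[ \langle\langle u_1\wedge\cdots\wedge u_n,\Gamma\rangle\rangle:=\frac{1}{|\Aut(\Gamma)|}\sum_{\sigma\in S_n}\sgn(\sigma)\,F_\Gamma\bigl(\sigma\cdot(Nu_1\otimes\cdots\otimes Nu_n)\bigr), \]
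the value being zero unless $\Gamma$ has $n$ vertices. The pairing descends to the coinvariants and to the limit because $F_\Gamma$ is built from the inner product.

\begin{defi}
Let $A$ be a minimal symplectic $\ai$-algebra with constant form and Hamiltonian $h$. Its \emph{partition function} and the corresponding graph chain are
\[ Z_A(\Gamma):=\frac{w_h(\Gamma)}{|\Aut(\Gamma)|}, \qquad \tilde Z_A:=\sum_\Gamma Z_A(\Gamma)\,\Gamma\in\gc. \]
Its \emph{characteristic class} is $c_A:=\exp(h)=\sum_{n\geq0}h^{\wedge n}/n!\in C(\mathfrak{g},\osp)$, computed in a basis in which $\omega$ has the form \eqref{eqn_standard}.
\end{defi}

The partition function is unchanged when an isometry is applied to $h$. The next lemma gives the same for $c_A$, and in particular shows that $c_A$ does not depend on the basis.

\begin{lemma} \label{lem_linear}
An even isometry of $\gf^{2r|s}$ does not change the image in $C(\mathfrak{g},\osp)$ of a chain in $\Lambda\tg_{2r|s}$.
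\end{lemma}

\begin{proof}
The isometry is a pair $(S,T)\in Sp(2r)\times O(s)$. Letting it multiply a new odd basis vector by $\det T$ extends it to an element of $Sp(2r)\times SO(s+1)$. This group is connected, and its Lie algebra is the even part of $\osp_{2r|s+1}$. It therefore acts trivially on the $\osp_{2r|s+1}$-coinvariants, which are finite dimensional in each length.
\end{proof}

\subsection{Invariance and equivalence}

\begin{theorem}[Hamilton--Lazarev] \label{thm_main}
Let $A$ and $A'$ be minimal symplectic $\ai$-algebras with constant forms.
\begin{enumerate}
\item The chains $\tilde Z_A$ and $c_A$ are cycles.
\item If $A$ and $A'$ are isomorphic, then $\tilde Z_A$ is homologous to $\tilde Z_{A'}$ and $c_A$ is homologous to $c_{A'}$.
\item For every oriented ribbon graph $\Gamma$ we have $\langle\langle c_A,\Gamma\rangle\rangle=Z_A(\Gamma)$.
\item The two homology classes extend uniquely to isomorphism invariants of all minimal symplectic $\ai$-algebras, with forms not necessarily constant.
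\end{enumerate}
\end{theorem}

\begin{proof}
For a flat element $H$ consider the two chains
\[ \sum_\Gamma\frac{w_H(\Gamma)}{|\Aut(\Gamma)|}\,\Gamma \qquad\text{and}\qquad \exp(H) \]
with coefficients in $R$, and extend $\partial$ by $\partial(f\otimes x)=f\otimes\partial x$ for $f\in R$. Both chains are annihilated by $D+\partial$. For the first, this is Lemma \ref{lem_count} combined with Proposition \ref{prop_vertex}. For the second, since $H$ is odd we have $D(H^{\wedge n})=n\,DH\wedge H^{\wedge(n-1)}$ and $\partial(H^{\wedge n})=\binom n2\{H,H\}\wedge H^{\wedge(n-2)}$, whence
\begin{equation} \label{eqn_exp}
(D+\partial)\exp(H)=\bigl(DH+\tfrac12\{H,H\}\bigr)\wedge\exp(H)=0.
\end{equation}
Write either chain as $z_t-dt\,b_t$. The equation $(D+\partial)(z_t-dt\,b_t)=0$ says that $\partial z_t=0$ and $\dot z_t=\partial b_t$. Each homogeneous component is polynomial in $t$, so we may integrate:
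\begin{equation} \label{eqn_stokes}
\partial z_t=0, \qquad z_1-z_0=\partial\int_0^1b_t\,dt.
\end{equation}

Taking for $H$ the Hamiltonian $h$ itself gives (1).

For (2), the linear part of an isomorphism is invertible, so we may choose bases in which both algebras have the space $\gf^{2r|s}$ and the form \eqref{eqn_standard}. Take $H$ from Proposition \ref{prop_rescale}. Then $z_1$ is $\tilde Z_{A'}$ or $c_{A'}$ respectively. Since $h_0$ is the image of $h$ under an isometry, $z_0$ is $\tilde Z_A$ or, by Lemma \ref{lem_linear}, $c_A$. Now (2) follows from \eqref{eqn_stokes}.

For (3), let $\Gamma$ have $n$ vertices. As $Nh$ is odd, $\sgn(\sigma)\sigma$ fixes $(Nh)^{\otimes n}$ for every $\sigma\in S_n$. The sum over $S_n$ in the pairing thus cancels the factor $1/n!$ in $c_A$ and leaves $w_h(\Gamma)/|\Aut(\Gamma)|$.

For (4), conjugating $m$ by the automorphism of Lemma \ref{lem_darboux} shows that every minimal symplectic $\ai$-algebra is isomorphic to one with a constant form. This forces the values of the extensions, and by (2) those values do not depend on the representative chosen.
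\end{proof}

\begin{rem}
Reading off $b_t$ in the two cases gives the primitives in terms of the path of Proposition \ref{prop_rescale}. We have $c_{A'}-c_A=\partial\int_0^1g_t\wedge\exp(h_t)\,dt$ and
\[ \tilde Z_{A'}-\tilde Z_A=\partial\sum_\Gamma\frac{\Gamma}{|\Aut(\Gamma)|}\sum_j(-1)^{j-1}\int_0^1F_\Gamma(Nh_t,\ldots,Ng_t,\ldots,Nh_t)\,dt, \]
where $Ng_t$ is placed at the $j$th vertex.
\end{rem}

\end{document}
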